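\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{latexsym}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\mh}{\mathbb}
\newcommand{\mr}{\mathrm}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\inp}[2]{\langle #1 \,,\, #2 \rangle}

\begin{document}
\begin{center}
{\LARGE \textbf{An elementary proof of the completeness\\[2mm]
theorem for graded Hecke algebras}}\\[8mm]
Claude. Autonomous unpublished manuscript\\[8mm]
\end{center}
\textbf{Abstract.}\\
Solleveld proved that, for a graded Hecke algebra with real parameters, the normalized
intertwining operators span all homomorphisms between representations that are unitarily
induced from discrete series. His argument passes through affine Hecke algebras and their
Schwartz completions. We give a short proof inside the graded Hecke algebra, based on one
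spectral projection in a finite dimensional vector space. We also treat induction data
with positive real part.\\[2mm]
\textbf{Mathematics Subject Classification (2020).} \\
20C08

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The purpose of this article is to prove the analogue for graded Hecke algebras of
Harish-Chandra's completeness theorem, without any Plancherel theory.

Let $\mh H$ be a graded Hecke algebra with Weyl group $W$ and arbitrary real parameters.
An induction datum $\xi = (P,\delta,\lambda)$ is given by a set $P$ of simple roots, a
discrete series representation $\delta$ of the associated algebra $\mh H_P$ and a twisting
character $\lambda$. It determines an induced $\mh H$-module $\pi (\xi)$. An element
$w \in W$ which maps $P$ to a set of simple roots gives a new datum $w(\xi)$ and a
normalized intertwining operator $\pi (w,\xi) : \pi (\xi) \to \pi (w(\xi))$, depending
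rationally on $\lambda$. The main theorem of Solleveld's paper
\cite[Theorems 0.1 and 7.1]{Sol} is the following.

\begin{thm}\label{thm:main}
Let $\xi = (P,\delta,\lambda)$ and $\eta = (Q,\sigma,\mu)$ be induction data with
$\Re (\lambda) = \Re (\mu) = 0$. Whenever $w(\xi) \cong \eta$, the operator $\pi (w,\xi)$
is regular and invertible at $\lambda$. Every $\mh H$-homomorphism
$\pi (\xi) \to \pi (\eta)$ is a linear combination of these operators.
\end{thm}

The prototype for reductive groups is due to Harish-Chandra, see \cite{HC} and
\cite[Theorem 5.5.3.2]{Sil}. In \cite{Sol} the problem is moved to an affine Hecke
algebra by Lusztig's reduction theorem \cite{Lus}. There the regularity comes from
Opdam's spectral decomposition \cite{Opd}. The spanning property comes from the
description of the Schwartz algebra by Delorme and Opdam \cite{DeOp}, which rests on that
decomposition, on a theory of constant terms and on estimates for wave packets. Chan
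\cite{Cha} has removed Schwartz algebras from the proof of a related result, on extensions
of discrete series, but we know of no earlier proof of Theorem \ref{thm:main} that
avoids them.

The proof below uses none of these results. Apart from Lusztig's construction of
$\mh H$ and of its intertwining elements, which is needed to state the theorem, it relies
only on textbook facts about reflection groups and finite dimensional algebras.
Regularity is deduced from the unitarity of the intertwiners, which we check on the
principal series. For the spanning property it is enough to show that every average
\[
\sum\nolimits_{w (\xi) \cong \xi} \pi (w,\xi) \, F \, \pi (w,\xi)^{-1}
\qquad F \in \mr{End}_{\mh C} (\pi (\xi))
\]
is the action of an element of $\mh H$. The operators $F$ with this property form an
$\mh H$-bimodule, so we need only treat a single generator of
$\mr{End}_{\mh C} (\pi (\xi))$. The longest intertwiner provides such a generator, and its
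average is the product of an explicit element of $\mh H$ and a spectral projection.

A standard argument with weights extends Theorem \ref{thm:main} to positive induction
data, that is, those with $\Re (\lambda)$ dominant.

\begin{thm}\label{thm:pos}
Consider positive induction data $\xi = (P,\delta,\lambda)$ and $\eta = (Q,\sigma,\mu)$.
\begin{description}
\item[a)] The conclusions of Theorem \ref{thm:main} hold if
$\| \Re (\lambda) \| \geq \| \Re (\mu) \|$, so in particular if $w(\xi) \cong \eta$ for
some $w$.
\item[b)] Every irreducible $\mh H$-module is a quotient of $\pi (\xi)$ for some
positive $\xi$.
\end{description}
\end{thm}

This is \cite[Theorem 0.2]{Sol}, except for the inequality in a). Without such a
condition the statement already fails in rank one, as we show at the end of the paper.
\vspace{2mm}

We now describe the sections and the origin of their ideas. Sections \ref{sec:1} and
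\ref{sec:2} recall the setting of \cite{Lus,Sol}. Section \ref{sec:3} deals with unitarity.
Our inner product on a discrete series representation uses the wave functions of
Heckman--Opdam \cite{HeOp}, in the vector valued form of Emsiz--Opdam--Stokman \cite{EOS}
and Ciubotaru--Opdam--Trapa \cite[Section 6]{COT}. Deriving regularity from unitarity is
classical, see \cite[Theorem 4.33 and Corollary 4.34]{Opd} for the affine case.
Theorem \ref{thm:main} is proved in Section \ref{sec:4}. The plan of realizing averages
in the image of the algebra is that of Harish-Chandra and Delorme--Opdam. Our spectral
projection corresponds to their constant term, and our function $f$ to the inverse of
their $c$-function. What appears to be new is that one finite dimensional identity,
formula \eqref{eq:key}, can replace both the wave packets and the Plancherel theorem.
Section \ref{sec:5} contains the proof of Theorem \ref{thm:pos}. It follows the usual
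proof of the Langlands classification \cite{Eve,KrRa}; for tempered modules part b) is due
to Slooten \cite{Slo}.

\section{Induced representations}
\label{sec:1}

Let $\mf a$ be a Euclidean space and let $R \subset \mf a^*$ be a reduced root system,
whose Weyl group $W$ acts orthogonally. Fix a basis $\Pi$ of $R$, which need not span
$\mf a^*$, and a $W$-invariant function $k : R \to \mh R$. We write $\mf t$ and $\mf t^*$
for the complexifications of $\mf a$ and $\mf a^*$, and similarly for subspaces. The graded
Hecke algebra \cite{Lus} is the vector space $\mh H = \mh C [W] \otimes S(\mf t^*)$, in
which both factors are subalgebras and
\[
x \cdot s_\alpha - s_\alpha \cdot s_\alpha (x) = k_\alpha \inp{x}{\alpha^\vee}
\qquad x \in \mf t^* ,\ \alpha \in \Pi .
\]
The subalgebra $S(\mf t^*)^W$ is central, so irreducible $\mh H$-modules have finite
dimension. Induction on the length of $g \in W$ gives
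\begin{align}
\label{eq:gx} g \cdot x & = g(x) \cdot g +
\sum_{\alpha > 0 ,\, g(\alpha) < 0} k_\alpha \inp{x}{\alpha^\vee} \, g s_\alpha , \\
\label{eq:xg} x \cdot g & = g \cdot g^{-1}(x) +
\sum_{\alpha > 0 ,\, g^{-1}(\alpha) < 0} k_\alpha \inp{x}{\alpha^\vee} \, s_\alpha g .
\end{align}

A subset $P \subset \Pi$ generates a root system $R_P$ with Weyl group $W_P$. We decompose
$\mf a = \mf a_P \oplus \mf a^P$ and $\mf a^* = \mf a_P^* \oplus \mf a^{P*}$, where
$\mf a_P$ and $\mf a_P^*$ are spanned by $P^\vee$ and $P$, while $\mf a^P$ and
$\mf a^{P*}$ are the annihilators of $P$ and $P^\vee$. The subalgebras
\[
\mh H_P = \mh C [W_P] \otimes S(\mf t_P^*) \qquad \text{and} \qquad
\mh H^P = \mh C [W_P] \otimes S(\mf t^*)
\]
are again graded Hecke algebras, and $\mh H^P = S(\mf t^{P*}) \otimes \mh H_P$ as algebras.
An irreducible $\mh H_P$-module $(\delta,V_\delta)$ belongs to the discrete series if each
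of its $S(\mf t_P^*)$-weights $\gamma \in \mf t_P$ satisfies
\begin{equation}\label{eq:ds}
\Re (\gamma) = - \sum\nolimits_{\alpha \in P} c_\alpha \alpha^\vee
\qquad \text{with all } c_\alpha > 0 .
\end{equation}
An induction datum is a triple $\xi = (P,\delta,\lambda)$ with such a $\delta$ and with
$\lambda \in \mf t^P$. It is unitary if $\lambda \in i \mf a^P$, and positive if
$\inp{\alpha}{\Re (\lambda)} \geq 0$ for all $\alpha \in \Pi$. We write
$\xi \cong (P,\delta',\lambda)$ if $\delta \cong \delta'$.

Let $\delta_\lambda$ be the representation $\mh C_\lambda \otimes \delta$ of $\mh H^P$ on
$V_\delta$, and put
\[
\pi (\xi) = \mh H \otimes_{\mh H^P} \delta_\lambda
= \bigoplus\nolimits_{u \in W^P} u \otimes V_\delta .
\]
Here $W^P = \{ u \in W : u(P) \subset R^+ \}$ is the set of shortest representatives of
$W / W_P$. This vector space does not depend on $\lambda$, and each element of $\mh H$
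acts on it by a polynomial function of $\lambda$. The group $W$ permutes the summands as
it permutes the cosets. Every $s_\alpha g$ in \eqref{eq:xg} is shorter than $g$, so
\begin{equation}\label{eq:tri}
x \cdot (u \otimes v) \; \in \; u \otimes \delta_\lambda (u^{-1}(x)) v +
\sum\nolimits_{u' \in W^P ,\, \ell (u') < \ell (u)} u' \otimes V_\delta
\qquad x \in \mf t^* .
\end{equation}
Thus $\mf t^*$ acts by block triangular matrices. The diagonal block indexed by $u$ has
the weights $u(\gamma + \lambda)$, where $\gamma$ runs over the weights of $\delta$.

\section{Normalized intertwiners}
\label{sec:2}

In the algebra $\mh C (\mf t)^W \otimes_{S(\mf t^*)^W} \mh H$ consider the elements
\[
\tau_{s_\alpha} = (s_\alpha \alpha - k_\alpha)(\alpha + k_\alpha)^{-1}
\qquad \alpha \in \Pi .
\]
By \cite[Section 5]{Lus} they extend to a group homomorphism $w \mapsto \tau_w$ on $W$,
and $\tau_w p \tau_w^{-1} = w(p)$ for all $p \in \mh C (\mf t)$.

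Let $P,Q \subset \Pi$ and let $w$ lie in $W(P,Q) = \{ w \in W : w(P) = Q \}$. From
$s_\alpha = (\tau_{s_\alpha} (\alpha + k_\alpha) + k_\alpha) \alpha^{-1}$ we see that
$\tau_w s_\alpha \tau_w^{-1} = s_{w(\alpha)}$ for $\alpha \in P$. Hence conjugation by
$\tau_w$ is an isomorphism
\[
\psi_w : \mh H^P \to \mh H^Q , \qquad \psi_w (x) = w(x) , \quad \psi_w (g) = w g w^{-1}
\qquad x \in \mf t^* ,\ g \in W_P ,
\]
and $w(P,\delta,\lambda) := (Q, \delta \circ \psi_w^{-1}, w(\lambda))$ is again an
induction datum.

Take a reduced expression $w^{-1} = s_1 \cdots s_r$, with $s_j = s_{\alpha_j}$ and
$k_j = k_{\alpha_j}$. The roots $\beta_j = s_r \cdots s_{j+1} (\alpha_j)$ are the positive
roots that $w^{-1}$ makes negative. Moving all denominators to the right we obtain
\begin{equation}\label{eq:den}
\tau_w^{-1} d_w = (s_1 \alpha_1 - k_1) \cdots (s_r \alpha_r - k_r) \in \mh H ,
\qquad \text{where } d_w = \prod\nolimits_j (\beta_j + k_j) .
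\end{equation}
The $\beta_j$ form the $W_Q$-stable set $(R^+ \setminus R_Q) \cap w (R^- \setminus R_P)$,
so $d_w$ is central in $\mh H^Q$. For every $\mh H^Q$-module $\rho$ on which $d_w$ acts as
a nonzero scalar, right multiplication by $\tau_w^{-1}$ therefore defines an
$\mh H$-homomorphism
\begin{align*}
& T_w (\rho) : \mh H \otimes_{\mh H^P} (\rho \circ \psi_w) \to
\mh H \otimes_{\mh H^Q} \rho , \\
& T_w (\rho) (h \otimes v) = \rho (d_w)^{-1} \, h \tau_w^{-1} d_w \otimes v .
\end{align*}
On the irreducible module $\rho = \delta_\lambda \circ \psi_w^{-1}$ the element $d_w$ acts
as the scalar
\begin{equation}\label{eq:d}
d(\lambda) = \prod\nolimits_j \big( \inp{w^{-1}(\beta_j)}{\gamma + \lambda} + k_j \big) ,
\end{equation}
where $\gamma$ is any weight of $\delta$. As $w^{-1}(\beta_j) \notin R_P$, each factor is
an affine function of $\lambda \in \mf t^P$ whose linear part is real and nonzero on
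$\mf a^P$.

Given an isomorphism $I : \delta \circ \psi_w^{-1} \to \sigma$ of $\mh H_Q$-modules, the
normalized intertwining operator of \cite[Section 3]{Sol} is
\[
\pi (w,P,\delta,\lambda) = (1 \otimes I) \circ T_w (\delta_\lambda \circ \psi_w^{-1})
\; : \; \pi (P,\delta,\lambda) \to \pi (Q,\sigma,w(\lambda)) .
\]
It is a polynomial in $\lambda$ divided by $d(\lambda)$. By Schur's lemma $I$ is unique up
to a scalar. Since $w \mapsto \tau_w$ is multiplicative, for $w' \in W(Q,Q')$ there is a
constant $c \in \mh C^\times$ such that, as rational functions of $\lambda$,
\begin{equation}\label{eq:mult}
\pi (w',Q,\sigma,w(\lambda)) \circ \pi (w,P,\delta,\lambda) =
c \, \pi (w'w,P,\delta,\lambda) .
\end{equation}

\section{Unitarity and regularity}
\label{sec:3}

We denote the adjoint of an operator $A$ by $A^\dagger$. A finite dimensional
$\mh H$-module $\rho$ with an inner product is unitary if $W$ acts by unitary operators and
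\begin{equation}\label{eq:unit}
\rho (x) + \rho (x)^\dagger =
\sum\nolimits_{\alpha > 0} k_\alpha \inp{x}{\alpha^\vee} \rho (s_\alpha)
\qquad \forall x \in \mf a^* .
\end{equation}
These conditions prescribe the adjoints of a set of generators. So for every
$h \in \mh H$ there is an $h^* \in \mh H$ with $\rho (h^*) = \rho (h)^\dagger$ for all
unitary $\rho$.

\begin{lem}\label{lem:unit}
The following modules are unitary:
\begin{description}
\item[a)] the principal series $\mh H \otimes_{S(\mf t^*)} \mh C_\mu = \mh C [W]$ for
$\mu \in i \mf a$, with $W$ as orthonormal basis;
\item[b)] every discrete series representation $\delta$ of $\mh H_P$, with a suitable
inner product.
\end{description}
\end{lem}
\emph{Proof.}
a) Let $\chi_\alpha$ be the orthogonal projection onto the span of
$\{ g \in W : g^{-1}(\alpha) > 0 \}$. By \eqref{eq:xg} an element $x \in \mf a^*$ acts as
\begin{equation}\label{eq:dunkl}
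D_x + \sum\nolimits_{\alpha > 0} k_\alpha \inp{x}{\alpha^\vee} \, \chi_\alpha s_\alpha ,
\end{equation}
where $D_x (g) = \inp{x}{g(\mu)} g$. Now \eqref{eq:unit} holds because $D_x$ is
skew-adjoint and
\begin{equation}\label{eq:chi}
\chi_\alpha s_\alpha + (\chi_\alpha s_\alpha)^\dagger =
\chi_\alpha s_\alpha + (1 - \chi_\alpha) s_\alpha = s_\alpha .
\end{equation}
b) We may assume that $\mh H = \mh H_P$. Choose a $W$-invariant inner product on
$V_\delta$. For $v \in V_\delta$ and $z \in \mf a^*$ put
\[
\Phi_v (z) = \delta (g)^{-1} \exp \big( \delta (g(z)) \big) \, \delta (g) v ,
\qquad \text{where } g \in W \text{ and } g(z) \text{ is dominant.}
\]
The stabilizer of $g(z)$ is generated by simple reflections \cite[Section 1.12]{Hum}, and
these commute with $g(z)$ in $\mh H$. Hence $\Phi_v$ is well-defined, continuous, and
smooth on each closed chamber. By \eqref{eq:ds} it decays exponentially, and so do its
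derivatives on each chamber. As $\Phi_v (0) = v$, the map $v \mapsto \Phi_v$ embeds
$V_\delta$ in $L^2 (\mf a^*,V_\delta)$. We give $V_\delta$ the inner product coming from
this embedding.

The embedding is equivariant for the unitary action
$(g \Phi)(z) = \delta (g) \Phi (g^{-1}(z))$ of $W$. By \eqref{eq:gx} the function
$\Phi_{\delta (x) v}$ is obtained from $\Phi_v$, almost everywhere, by the operator
\eqref{eq:dunkl}. This time $D_x$ is the derivative in the direction $x$, and
$\chi_\alpha$ is multiplication by the characteristic function of
$\{ z : \inp{z}{\alpha^\vee} < 0 \}$. Equation \eqref{eq:chi} still holds. Since the
$\Phi_v$ are continuous, integration by parts along the lines parallel to $x$ has no
boundary terms and gives $(D_x \Phi_v , \Phi_{v'}) + (\Phi_v , D_x \Phi_{v'}) = 0$.
This proves \eqref{eq:unit}. $\qquad \Box$

\begin{prop}\label{prop:reg}
For $w \in W(P,Q)$ the operator $\pi (w,P,\delta,\lambda)$ is regular and invertible at
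every $\lambda \in i \mf a^P$.
\end{prop}
\emph{Proof.}
Define a square matrix $n = (n_{u'u})$ over $\mh H^Q$ by
\[
u \tau_w^{-1} d_w = \sum\nolimits_{u' \in W^Q} u' n_{u'u} \qquad u \in W^P ,
\]
so that $T_w (\rho)$ has the block matrix $\rho (d_w)^{-1} \rho (n)$. We claim that for
every unitary $\mh H^Q$-module $\rho$
\begin{equation}\label{eq:nn}
\rho (n)^\dagger \rho (n) = \rho (d_w)^\dagger \rho (d_w) \cdot 1 .
\end{equation}
First let $\rho = \mh H^Q \otimes_{S(\mf t^*)} \mh C_\mu = \mh C [W_Q]$, where
$\mu \in i \mf a$ and $\inp{\alpha}{\mu} \neq 0$ for all $\alpha \in R$. Then
$\mh H \otimes_{\mh H^Q} \rho = \mh H \otimes_{S(\mf t^*)} \mh C_\mu = \mh C [W]$. The
element $s_j \alpha_j - k_j$ sends a vector $v$ of weight $\nu$ to the vector
$(\inp{\alpha_j}{\nu} s_j - k_j) v$, of weight $s_j (\nu)$. So by \eqref{eq:den}, for
$u \in W^P$ and $g \in W_P$,
\[
T_w (\rho) (u \otimes \psi_w (g)) = u g \, U_1 \cdots U_r ,
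\qquad \text{where } U_j = \frac{\inp{\beta_j}{\mu} s_j - k_j}{\inp{\beta_j}{\mu} + k_j} .
\]
Each $U_j \in \mh C [W]$ is unitary, because $\inp{\beta_j}{\mu}$ is imaginary and $k_j$
is real. Thus $T_w (\rho)$ maps an orthonormal basis to an orthonormal basis, which is
\eqref{eq:nn} for this $\rho$. By Lemma \ref{lem:unit}.a, applied to $\mh H^Q$, the
entries of the matrix $n^* n - d_w^* d_w \cdot 1$ annihilate all these $\rho$.
(Here $(n^*)_{uu'} = (n_{u'u})^*$, with $*$ taken in $\mh H^Q$.) An element
$\sum_g g p_g \in \mh H^Q$ with $p_g \in S(\mf t^*)$ sends $1 \in \mh C [W_Q]$ to
$\sum_g p_g (\mu) g$, and our $\mu$ are Zariski-dense in $\mf t$. Hence
$n^* n = d_w^* d_w \cdot 1$, which proves the claim.

Now let $\rho = \delta_\lambda \circ \psi_w^{-1}$. For $\lambda \in i \mf a^P$ the space
$\mf a^{Q*}$ acts on it by imaginary scalars, so by Lemma \ref{lem:unit}.b it is unitary,
for an inner product independent of $\lambda$. We find that
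$T_w (\rho) = N(\lambda) / d(\lambda)$, with a matrix of polynomials $N$ such that
\begin{equation}\label{eq:NN}
N(\lambda)^\dagger N(\lambda) = |d(\lambda)|^2 \cdot 1
\qquad \forall \lambda \in i \mf a^P .
\end{equation}
Suppose that a factor $l$ in \eqref{eq:d} has a zero in $i \mf a^P$. Then its zeros in
$i \mf a^P$ form a real hyperplane, which is Zariski-dense in the complex hyperplane
$l = 0$. By \eqref{eq:NN} $N$ vanishes there, so $l$ divides $N$. We cancel $l$ from $N$
and $d$, which by continuity preserves \eqref{eq:NN}. After finitely many steps $d$ has no
zeros in $i \mf a^P$. So $N / d$ is regular on $i \mf a^P$, and by \eqref{eq:NN} it is
unitary there. $\qquad \Box$

\section{Averaging over the intertwiners}
\label{sec:4}

We begin with the generator announced in the introduction.

\begin{lem}\label{lem:q}
Let $\delta$ be a discrete series representation of $\mh H_P$ and write
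$\pi_\nu = \pi (P,\delta,\nu)$. There are operators $q_\nu$ on $\pi_\nu$ and scalars
$f(\nu)$, rational in $\nu \in \mf t^P$ and regular on $i \mf a^P$, such that for all
$\nu \in i \mf a^P$:
\begin{description}
\item[a)] $q_\nu$ commutes with $\mh H^P$, has image in $1 \otimes V_\delta$ and acts on
$1 \otimes V_\delta$ as $f(\nu)$;
\item[b)] the operators $\pi_\nu (h) \, q_\nu \, \pi_\nu (h')$ with $h,h' \in \mh H$ span
$\mr{End}_{\mh C} (\pi_\nu)$.
\end{description}
\end{lem}
\emph{Proof.}
Let $w_0$ and $w_P$ be the longest elements of $W$ and $W_P$. Then $w = w_0 w_P$ maps $P$
to $P' = -w_0 (P) \subset \Pi$, and $w^{-1} = w_0 w_{P'}$ is the longest element of
$W^{P'}$. By Proposition \ref{prop:reg} we have for $\nu \in i \mf a^P$ an isomorphism
\[
T = \pi (w,P,\delta,\nu) : \pi_\nu \to \pi (P', \delta \circ \psi_w^{-1}, w(\nu))
= \bigoplus\nolimits_{u' \in W^{P'}} u' \otimes V_\delta .
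\]
Let $\epsilon_{u'}$ be the coordinate projections from the right hand side to $V_\delta$,
and define $\iota_u : V_\delta \to \pi_\nu$ for $u \in W^P$ by
$\iota_u (v) = u \otimes v$. We put
\[
q_\nu = \iota_1 \circ \epsilon_{w^{-1}} \circ T .
\]
a) The map $\epsilon_{w^{-1}}$ is an $\mh H^P$-homomorphism to $\delta_\nu$. For
$\mf t^*$ this follows from \eqref{eq:tri}, because $w^{-1}$ has maximal length. For
$g \in W_P$ it follows from $g w^{-1} = w^{-1} \psi_w (g)$. Hence $q_\nu$ commutes with
$\mh H^P$. By Schur's lemma it acts on $1 \otimes V_\delta \cong \delta_\nu$ as a scalar
$f(\nu)$, which is a matrix entry of $q_\nu$.\\
b) For $u \in W^P ,\, u' \in W^{P'}$ and $b \in \mh H_P$ we have
\[
\pi_\nu (u b) \, q_\nu \, \pi_\nu (w^{-1} u'^{-1}) =
\iota_u \circ \delta (b) \circ \epsilon_{u'} \circ T .
\]
By Burnside's theorem $\delta (b)$ runs through $\mr{End}_{\mh C} (V_\delta)$, so the
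$\iota_u \circ \delta (b) \circ \epsilon_{u'}$ span all block matrices. As $T$ is
invertible, b) follows. $\qquad \Box$
\\[2mm]

For induction data $\xi = (P,\delta,\lambda)$ and $\eta = (Q,\sigma,\mu)$ we write
\[
W(\xi,\eta) = \{ w \in W(P,Q) : w(\xi) \cong \eta \} .
\]

\begin{prop}\label{prop:av}
Let $\xi = (P,\delta,\lambda)$ be a unitary induction datum, and let $X$ be a finite set
of unitary induction data $\eta = (Q,\sigma,\mu)$, each with $|Q| \geq |P|$. For every
$F \in \mr{End}_{\mh C} (\pi (\xi))$ there exists $h \in \mh H$ such that
\[
\pi (\eta)(h) = \sum\nolimits_{w \in W(\xi,\eta)} \pi (w,\xi) \, F \, \pi (w,\xi)^{-1}
\qquad \forall \eta \in X .
\]
\end{prop}
\emph{Proof.}
If $h$ works for $F$, then $h_1 h h_2$ works for
$\pi (\xi)(h_1) \, F \, \pi (\xi)(h_2)$. By Lemma \ref{lem:q}.b we may therefore assume
that $F = q_\lambda$. We choose three elements of $\mh H^P$. In their description
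$(Q,\sigma,\mu)$ runs over $X$ and $w$ over $W(P,Q)$.
\begin{itemize}
\item An $x \in \mf a^{P*}$ with $\inp{x}{\alpha^\vee} > 0$ for all
$\alpha \in \Pi \setminus P$.
\item A polynomial $p \in S(\mf t^{P*})$ such that $pf$ is a polynomial, $p(\lambda) = 1$,
and $p$ vanishes at those points $w^{-1}(\mu)$ that differ from $\lambda$. It exists
because $f$ is regular at $\lambda$.
\item An $e \in \mh H_P$ that acts as 1 on $\delta$, and as 0 on those modules
$\sigma \circ \psi_w$ that are not isomorphic to $\delta$. It exists by the density
theorem.
\end{itemize}
Fix $\eta = (Q,\sigma,\mu) \in X$ and deform it to $\eta' = (Q,\sigma,\mu')$ with
$\mu' \in i \mf a^Q$. Let $E(\mu')$ be the spectral projection of $\pi (\eta')(x)$ onto
the sum of the generalized eigenspaces for the eigenvalues in $i \mh R$.

We compute its rank. By \eqref{eq:tri} and \eqref{eq:ds} the eigenvalues in the diagonal
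block indexed by $u \in W^Q$ have real parts of the form
\[
- \sum\nolimits_{\alpha \in Q} c_\alpha \inp{x}{u(\alpha)^\vee}
\qquad \text{with all } c_\alpha > 0 .
\]
These numbers do not depend on $\mu'$, so Cauchy's integral formula shows that $E(\mu')$
is continuous on $i \mf a^Q$. Since $u(Q) \subset R^+$, they are zero if and only if
$u(Q) \subset R_P^+$. In that case $|Q| \geq |P|$ forces $u(R_Q) = R_P$, so $u(Q)$ is a
basis of $R_P$ consisting of positive roots, and $u(Q) = P$. Therefore
\begin{equation}\label{eq:rank}
\mr{rank} \, E(\mu') = |W(P,Q)| \, \dim V_\sigma .
\end{equation}
For $w \in W(P,Q)$, Proposition \ref{prop:reg} gives an isomorphism
$\pi (w,w^{-1}(\eta'))$ from $\pi (w^{-1}(\eta'))$ to $\pi (\eta')$. The image $V_w$ of
$1 \otimes V_\sigma$ is an $\mh H^P$-submodule of $\pi (\eta')$, isomorphic to
$(\sigma \circ \psi_w)_{w^{-1}(\mu')}$. In particular $\mf t^{P*}$ acts on $V_w$ by the
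character $w^{-1}(\mu') \in i \mf a^P$, so $V_w \subset \mr{im} \, E(\mu')$.

Call $\mu'$ generic if these characters are distinct. The generic points are dense in
$i \mf a^Q$. Indeed, if $w^{-1}$ and $w'^{-1}$ agree on $\mf a^Q$, then $w' w^{-1}$ lies in
$W_Q$ \cite[Section 1.12]{Hum} and preserves $Q$, so $w' = w$. For generic $\mu'$ the sum
of the $V_w$ is direct, and \eqref{eq:rank} yields
\begin{equation}\label{eq:dec}
\pi (\eta') = \ker E(\mu') \oplus \bigoplus\nolimits_{w \in W(P,Q)} V_w .
\end{equation}
Let $Y = \{ w \in W(P,Q) : \sigma \circ \psi_w \cong \delta \}$, and for $w \in Y$ put
\[
q_w (\mu') = \pi (w,P,\delta,\nu) \, q_\nu \, \pi (w,P,\delta,\nu)^{-1} ,
\qquad \text{where } \nu = w^{-1}(\mu') .
\]
This operator on $\pi (\eta')$ is continuous in $\mu' \in i \mf a^Q$. By Lemma
\ref{lem:q}.a it has image in $V_w$, acts on $V_w$ as $f(w^{-1}(\mu'))$ and commutes with
$\mf t^{P*}$. Hence for generic $\mu'$ it annihilates all other summands of
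\eqref{eq:dec}. On the other hand the element $pf \cdot e \in \mh H^P$ acts on $V_w$ as
$(pf)(w^{-1}(\mu'))$ if $w \in Y$, and as 0 if $w \notin Y$. Comparing these operators on
every summand of \eqref{eq:dec}, we get
\begin{equation}\label{eq:key}
\pi (\eta')(pf \cdot e) \, E(\mu') =
\sum\nolimits_{w \in Y} p(w^{-1}(\mu')) \, q_w (\mu') .
\end{equation}
Both sides are continuous on $i \mf a^Q$, so \eqref{eq:key} also holds for $\mu' = \mu$.
By the choice of $p$ its right hand side then becomes
$\sum_{w \in W(\xi,\eta)} \pi (w,\xi) \, q_\lambda \, \pi (w,\xi)^{-1}$.

Finally, a spectral projection of $x$ on $\bigoplus_{\eta \in X} \pi (\eta)$ is a
polynomial in $x$. So there is one polynomial $\varphi$ with
$\pi (\eta)(\varphi (x)) = E(\mu)$ for all $\eta \in X$, and we can take
$h = pf \cdot e \cdot \varphi (x) . \qquad \Box$
\\[2mm]

The projections onto the individual $V_w$ may have poles at nongeneric points, and these
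are cancelled by the zeros of $f$. For instance, if $R = \{ \pm \alpha \}$ and
$P = \emptyset$, then $f(\nu) = \inp{\alpha}{\nu} / (\inp{\alpha}{\nu} - k_\alpha)$.
The proof requires no knowledge of these poles or zeros.
\\[2mm]
\emph{Proof of Theorem \ref{thm:main}.}
Regularity and invertibility are contained in Proposition \ref{prop:reg}.

Suppose that $W(\xi,\eta)$ is empty. We show that there are no nonzero homomorphisms in
either direction, so by symmetry we may assume that $|P| \leq |Q|$. Proposition
\ref{prop:av}, with $X = \{ \xi,\eta \}$ and $F = 1$, gives an $h \in \mh H$ that acts on
$\pi (\xi)$ as the nonzero scalar $|W(\xi,\xi)|$ and on $\pi (\eta)$ as 0. This settles
the case at hand.

If $w \in W(\xi,\eta)$, then $W(\xi,\eta) = w W(\xi,\xi)$. In view of \eqref{eq:mult},
composition with the isomorphism $\pi (w,\xi)$ reduces the theorem to the case
$\eta = \xi$. Let $\mc A$ be the span of the $\pi (w,\xi)$ with $w \in W(\xi,\xi)$. By
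\eqref{eq:mult} it is a quotient of a twisted group algebra of the finite group
$W(\xi,\xi)$, so it is semisimple. If $F$ lies in the commutant $\mc A'$, then the sum in
Proposition \ref{prop:av} equals $|W(\xi,\xi)| \, F$. Thus
$\mc A' \subset \pi (\xi)(\mh H)$, and the double commutant theorem gives
\[
\mr{End}_{\mh H} (\pi (\xi)) \subset \mc A'' = \mc A . \qquad \Box
\]

\section{Positive induction data}
\label{sec:5}

We denote the inner product of $\mf a$ by $(\cdot \,, \cdot)$. Expanding
$\| y - \Lambda \|^2$ shows that, for $y, \Lambda \in \mf a$,
\begin{equation}\label{eq:cs}
\| y \| \leq \| \Lambda \| \ \text{ and } \ (y,\Lambda) \geq \| \Lambda \|^2
\quad \Longrightarrow \quad y = \Lambda .
\end{equation}
\emph{Proof of Theorem \ref{thm:pos}.}
a) Put $\Lambda = \Re (\lambda)$ and
$L = \{ \alpha \in \Pi : \inp{\alpha}{\Lambda} = 0 \}$, so that $W_L$ is the stabilizer of
$\Lambda$. Suppose that a weight $\gamma + \lambda$ of $\delta_\lambda$ equals a weight
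$u(\gamma' + \mu)$ of the diagonal block of $\pi (\eta)$ indexed by $u \in W^Q$. We have
$(\Re (\gamma), \Lambda) = 0$, and $(u \Re (\gamma'), \Lambda) \leq 0$ by \eqref{eq:ds}.
Hence $(u \Re (\mu), \Lambda) \geq \| \Lambda \|^2$, and $u \Re (\mu) = \Lambda$ by
\eqref{eq:cs}. Since $\Re (\mu)$ and $\Lambda$ are both dominant, we conclude that
\begin{equation}\label{eq:L}
\Re (\mu) = \Lambda \qquad \text{and} \qquad u \in W_L .
\end{equation}
If $\Re (\mu) \neq \Lambda$, then $W(\xi,\eta)$ is empty, and by Frobenius reciprocity
\[
\mr{Hom}_{\mh H} (\pi (\xi), \pi (\eta)) =
\mr{Hom}_{\mh H^P} (\delta_\lambda , \pi (\eta)) = 0 .
\]
So assume that $\Re (\mu) = \Lambda$. Then $P,Q \subset L$ and
$W(\xi,\eta) \subset W_L$. Let $\pi^L$ denote induced modules and intertwiners for the
algebra $\mh H^L$. The $\mh H^L$-submodule $\pi^L (\eta)$ of $\pi (\eta)$ is the sum of the
$u \otimes V_\sigma$ with $u \in W^Q \cap W_L$. By \eqref{eq:L} the quotient
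$\pi (\eta) / \pi^L (\eta)$ has no weight in common with $\delta_\lambda$, so every
$\mh H^P$-homomorphism $\delta_\lambda \to \pi (\eta)$ has image in $\pi^L (\eta)$. Again
by Frobenius reciprocity, induction gives a bijection
\[
\mr{Hom}_{\mh H^L} (\pi^L (\xi), \pi^L (\eta)) \to
\mr{Hom}_{\mh H} (\pi (\xi), \pi (\eta)) .
\]
For $w \in W_L \cap W(P,Q)$ the rational family $\pi (w,P,\delta,\nu)$ is by definition
induced from $\pi^L (w,P,\delta,\nu)$. Hence it suffices to prove a) for
$\mh H^L = S(\mf t^{L*}) \otimes \mh H_L$. Subtracting $\Lambda \in \mf a^L$ from
$\lambda$ and $\mu$ only shifts the scalars by which $\mf t^{L*}$ acts on $\pi^L (\xi)$
and $\pi^L (\eta)$. It changes neither the space of homomorphisms nor the intertwiners,
because $d_w$ and $\tau_w^{-1} d_w$ lie in $\mh H_L$. The shifted data are unitary, so
Theorem \ref{thm:main} for $\mh H^L$ applies.\\
b) For $y \in \mf a$ let $y^+$ be the nearest point of the dominant cone. Then $y - y^+$
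lies in the polar cone and is orthogonal to $y^+$. In other words, for some
$P(y) \subset \Pi$,
\[
y = y^+ - \sum\nolimits_{\alpha \in P(y)} c_\alpha \alpha^\vee
\qquad \text{with } y^+ \in \mf a^{P(y)} \text{ and all } c_\alpha > 0 .
\]
Let $V$ be an irreducible $\mh H$-module. Choose a weight $\theta$ of $V$ for which
$\Lambda = \Re (\theta)^+$ has maximal norm and, subject to that, $P = P(\Re (\theta))$
has minimal cardinality. The component $\lambda$ of $\theta$ in $\mf t^P$ has real part
$\Lambda$. The $\lambda$-eigenspace of $\mf t^{P*}$ in $V$ is a nonzero $\mh H^P$-module,
so it contains $\mh C_\lambda \otimes \delta$ for some irreducible $\mh H_P$-module
$\delta$.

If $\gamma$ is a weight of $\delta$, then $y = \Lambda + \Re (\gamma)$ is the real part of
a weight of $V$, and $(y^+,\Lambda) \geq (y,\Lambda) = \| \Lambda \|^2$. The maximality of
$\| \Lambda \|$ and \eqref{eq:cs} give $y^+ = \Lambda$. So
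$y - y^+ = \Re (\gamma) \in \mf a_P$ and $P(y) \subset P$, and by minimality $P(y) = P$.
Thus $\delta$ belongs to the discrete series and $(P,\delta,\lambda)$ is a positive
induction datum. By Frobenius reciprocity $V$ is a quotient of
$\pi (P,\delta,\lambda) . \qquad \Box$
\\[2mm]

The inequality in Theorem \ref{thm:pos}.a cannot be omitted. Take
$R = \{ \pm \alpha \}$, $\mf a = \mh R \alpha^\vee$ and $k_\alpha > 0$. The Steinberg
character $\mr{St}$, given by $s_\alpha \mapsto -1$ and $\alpha \mapsto -k_\alpha$,
belongs to the discrete series. The induction data $\xi = (\Pi,\mr{St},0)$ and
$\eta = (\emptyset,\mr{triv},k_\alpha \alpha^\vee / 2)$ are positive and $W(\xi,\eta)$ is
empty. Yet $(s_\alpha - 1) \otimes 1$ spans a copy of $\pi (\xi) = \mr{St}$ in
$\pi (\eta)$. So \cite[Theorem 0.2 and Proposition 7.3.c]{Sol} need an extra hypothesis
when $\xi$ and $\eta$ are not associate under $W$.

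\end{document}
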